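\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pa}{\partial}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of Regularity for Elliptic and Parabolic Equations with Critical or Supercritical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the regularity theorems of Z. Li and Q. S. Zhang \cite{LZ} for
\[
\pa_i(a_{ij}\pa_j u)-\frac{A}{|x|^{2+\beta}}u-\pa_t u=0\qquad(A>0,\ \beta\ge0)
\]
and its elliptic counterpart. For measurable coefficients and $\beta=0$, decay at the origin follows from Moser's mean value inequality applied to a power of $e^{Kt}|u|$. H\"older continuity is then a direct consequence of the classical theory. For the Laplacian, one elementary barrier covers all cases and gives the endpoint H\"older exponent. Fundamental solutions, the Feynman--Kac formula and Bessel functions are not needed.
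\end{abstract}

\section{Introduction}

Let $B_r=B(0,r)\subset\mathbb R^d$, $d\ge3$, and $B=B_1$. We study the elliptic equation
\begin{equation}\label{ell}
Lu-Vu=0\quad\text{in }B
\end{equation}
and the parabolic equation
\begin{equation}\label{par}
Lu-Vu-\pa_tu=0\quad\text{in }B\times(0,T),
\end{equation}
where
\[
L=\pa_i(a_{ij}\pa_j),\qquad V(x)=\frac{A}{|x|^{2+\beta}},\qquad A>0,\quad\beta\ge0.
\]
Repeated indices are summed. The matrix $a=(a_{ij})$ is measurable, may depend on $t$ in \eqref{par}, and satisfies $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a\xi|\le\Lambda|\xi|$ with $0<\lambda\le\Lambda<\infty$. A \emph{weak solution} of \eqref{par} is a function $u\in L^2(0,T;H^1(B))$ such that $Vu$ is locally integrable and
\[
\int_0^T\!\!\int_B\big(-u\,\pa_t\psi+a_{ij}\pa_ju\,\pa_i\psi+Vu\psi\big)\,dx\,dt=0
\qquad\forall\,\psi\in C_0^\infty(B\times(0,T)).
\]
A weak solution of \eqref{ell} is one that does not depend on $t$. We write $\|u\|_{L^2}$ for the norm over the whole domain of the equation.

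The theory of De Giorgi, Nash and Moser (see \cite{LSU,Moser}) gives H\"older continuity for potentials in $L^q$ with $q>d/2$. This excludes $V$ even when $\beta=0$. The sign of $A$ is essential: for $A<0$, Baras and Goldstein \cite{BG} showed that positive solutions are unbounded or fail to exist. For $A>0$, $\beta=0$ and $L=\Delta$, Milman and Semenov \cite{MS} obtained heat kernel bounds which exhibit decay at the origin.

Li and Zhang \cite{LZ} proved H\"older continuity for measurable coefficients, and higher regularity for the Laplacian. For measurable coefficients they first derive a mean value inequality for a large regularized potential. They pass to small $A$ through a heat kernel bound and the Feynman--Kac formula, following \cite{WZ,Zhang}, and then remove the regularization. Finally they estimate the potential of $Vu$ by means of fundamental solutions. We do not know of a later, simpler proof.

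We prove their two theorems in the following slightly stronger form. Here $C^{s;s/2}$, $0<s\le1$, denotes the H\"older space of exponent $s$ for the distance
\[
\delta\big((x,t),(y,t')\big)=\max\{|x-y|,|t-t'|^{1/2}\},
\]
and $0<t_0\le T$.

\begin{theorem}\label{T1}
Suppose $L=\Delta$. Let $\alpha=\frac12\big(2-d+\sqrt{(d-2)^2+4A}\big)$, and let $n\ge0$ be the integer with $n<\alpha\le n+1$.

(I) If $\beta=0$, weak solutions of \eqref{ell} belong to $C^{n,\alpha-n}(B_{1/4})$.

(II) If $\beta>0$, weak solutions of \eqref{ell} belong to $C^\infty(B_{1/4})$, and those of \eqref{par} belong to $C^\infty(B_{1/4}\times[t_0,T])$.

(III) If $\beta=0$, weak solutions of \eqref{par} satisfy
\[
\pa_t^{j}\nabla^{k}u\in C^{\alpha-n;(\alpha-n)/2}(B_{1/4}\times[t_0,T])\qquad\text{for }2j+k=n.
\]
The corresponding norms are at most $C\|u\|_{L^2}$, where $C$ depends only on $d$, $A$, $\beta$, $t_0$ and the order of differentiation.
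\end{theorem}

\begin{theorem}\label{T2}
Suppose $\beta=0$. There are $\mu\in(0,1)$ and $C>0$, depending only on $\lambda,\Lambda,d,A$, such that weak solutions of \eqref{ell} satisfy
\begin{equation}\label{E1}
\|u\|_{C^\mu(B_{1/4})}\le C\|u\|_{L^2},
\end{equation}
and weak solutions of \eqref{par} satisfy
\begin{equation}\label{E2}
\|u\|_{C^{\mu;\mu/2}(B_{1/4}\times[t_0,T])}\le C\min\{1,t_0\}^{-\frac{d+2}{4}-\frac\mu2}\|u\|_{L^2}.
\end{equation}
If moreover $u\in L^2(0,T;H_0^1(B))$, then for every $t_0\in(0,T]$,
\begin{equation}\label{E3}
\|u\|_{C^{\mu;\mu/2}(B_{1/4}\times[t_0,T])}\le C\,t_0^{-(d/2+1+\mu)}\|u\|_{L^2}.
\end{equation}
\end{theorem}

In \cite{LZ}, parts (I) and (III) are stated for exponents below $\alpha-n$, and (II) for the elliptic equation. Parabolic solutions there vanish on the lateral boundary by definition, and their estimate is \eqref{E3}.

The plan of proving decay at the origin and then treating $Vu$ as a source is taken from \cite{LZ}. The simplification lies in the proof of decay. Where $V\ge K$, every power $(e^{Kt}|u|)^p$ is a subsolution of the equation without potential. Moser's inequality applies to all these powers with the same constant, while the time average of the exponential factor contributes $1/p$. A large $p$ therefore gives a contraction, however small $A$ is.

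The ingredients of this argument are classical: Kato's inequality \cite{Kato}, the exponential change of unknown, and Moser's use of powers \cite{Moser}. Taking powers plays the role that the Feynman--Kac step plays in \cite{LZ,WZ,Zhang}. Related mean value inequalities with a decaying factor were obtained from Caccioppoli and Fefferman--Phong inequalities by Kurata \cite{Kurata} and by Raich and Tinker \cite{RT}. Our barrier for the Laplacian is comparable to the weight $(1+\sqrt t/|x|)^{-\alpha}$ of \cite{MS}. Other supersolutions for inverse square potentials appear in \cite{IM}.

Section 2 contains the proof of Theorem \ref{T1}. Sections 3 and 4, which are independent of it, contain the mean value inequality and the proof of Theorem \ref{T2}. The Appendix states the four textbook facts (A)--(D) that we use and proves local boundedness.

\medskip\noindent\textbf{Notation.}
It suffices to treat \eqref{par}, since the elliptic statements follow by taking $T=t_0=1$. For $z=(x,t)$ let $Q_r(z)=B(x,r)\times(t-r^2,t]$. Throughout, $u$ is a weak solution of \eqref{par} and
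\[
R=\tfrac14\min\{1,\sqrt{t_0}\},\qquad D=B_{3/4}\times(t_0/2,T],\qquad M=\esssup_D|u|.
\]
By Lemma \ref{bdd} in the Appendix, $u$ is continuous off the axis $\{x=0\}$ and
\begin{equation}\label{M}
M\le C(\lambda,\Lambda,d)\,R^{-(d+2)/2}\|u\|_{L^2}.
\end{equation}
All suprema of $u$ below are taken off the axis.

\section{The Laplacian Case}

In this section $L=\Delta$, so $u$ is smooth off the axis by (D), and constants may depend on $t_0$. We begin with the barrier.

\begin{lemma}\label{barrier}
For $\sigma>0$, the function $\Phi(x,t)=\big(|x|^2/(|x|^2+t)\big)^{\sigma/2}$ satisfies
\[
\Big(\pa_t-\Delta+\frac{\sigma(\sigma+d-2)}{|x|^2}\Big)\Phi\ge0\qquad(x\ne0,\ t\ge0).
\]
\end{lemma}

\begin{proof}
Write $r=|x|$ and $\Phi=r^\sigma g$ with $g=(r^2+t)^{-\sigma/2}$. Since $\Delta r^\sigma=\sigma(\sigma+d-2)r^{\sigma-2}$, the left side equals
\[
r^\sigma\Big(g_t-g_{rr}-\frac{d-1+2\sigma}{r}g_r\Big)
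=\frac{\sigma\Phi}{r^2+t}\Big(d+2\sigma-\frac12-\frac{(\sigma+2)r^2}{r^2+t}\Big).
\]
The last bracket is at least $d+\sigma-\frac52>0$.
\end{proof}

\begin{lemma}\label{sharp}
Let $\sigma=\alpha$ if $\beta=0$, and let $\sigma>0$ be arbitrary if $\beta>0$. Then
\[
|u(x,\tau)|\le C_\sigma M|x|^\sigma\qquad(0<|x|<3/4,\quad 3t_0/4\le\tau\le T).
\]
\end{lemma}

\begin{proof}
Choose $\rho\in(0,R]$ such that $V\ge\sigma(\sigma+d-2)|x|^{-2}$ in $B_\rho$. For $\beta=0$ we can take $\rho=R$, because $\alpha(\alpha+d-2)=A$. For $\beta>0$ any small $\rho$ will do. Given $\varepsilon>0$, consider
\[
h(x,t)=\pm u(x,\tau-\rho^2+t)-2^{\sigma/2}M\Phi(x,t)-\varepsilon|x|^{2-d}
\qquad(0<|x|\le\rho,\ 0\le t\le\rho^2).
\]
Then $h\le0$ for $t=0$, for $|x|=\rho$, and near the axis. Lemma \ref{barrier} gives $(\pa_t-\Delta+V)h\le0$. At a positive maximum we would have $\pa_th\ge0$, $\Delta h\le0$ and $Vh>0$, which is impossible. Hence $h\le0$. Setting $t=\rho^2$ and letting $\varepsilon\to0$, we get $|u(x,\tau)|\le2^{\sigma/2}M(|x|/\rho)^\sigma$ for $|x|\le\rho$. For $|x|>\rho$ this bound follows from $|u|\le M$.
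\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $z=(x,t)\in B_{1/4}\times[t_0,T]$ with $x\neq0$, and put $r=R|x|^{1+\beta/2}\le|x|/4$. On $Q_r(z)$ we have $|\nabla^lV|\le C_lr^{-2-l}$ for all $l\ge0$, and $|u|\le CM|x|^\sigma$ by Lemma \ref{sharp}. Thus (D) gives
\begin{equation}\label{der}
|\pa_t^j\nabla^ku(x,t)|\le CM|x|^{\sigma-(1+\beta/2)(2j+k)}\qquad(j,k\ge0).
\end{equation}
Extend by zero to the axis each derivative for which this exponent is positive. The extensions are continuous, and they are the derivatives of the extended $u$. For $x$-derivatives this follows from the mean value theorem on lines through the origin. For $t$-derivatives it holds because the extensions vanish on the axis. When $\beta>0$ we may take $\sigma$ as large as we please, and (II) follows.

Now let $\beta=0$, so that the derivatives with $2j+k\le n$ extend in this way. Put $f=\pa_t^j\nabla^ku$ with $2j+k=n$, and $s=\alpha-n\in(0,1]$. By \eqref{der},
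\[
|f|+|x|\,|\nabla f|+|x|^2|\pa_tf|\le CM|x|^s.
\]
Take distinct points $z=(x,t)$ and $z'=(y,t')$ in $B_{1/4}\times[t_0,T]$ with $|y|\le|x|$, and let $\delta=\delta(z,z')$. If $\delta\ge|x|/2$, then $|f(z)-f(z')|\le CM|x|^s\le CM\delta^s$. Otherwise the segment from $z$ to $z'$ stays at distance at least $|x|/2$ from the axis, so
\[
|f(z)-f(z')|\le CM\big(\delta|x|^{s-1}+\delta^2|x|^{s-2}\big)\le CM\delta^s.
\]
Together with \eqref{M}, this proves (III) and hence (I).
\end{proof}

\begin{remark}
For $\beta=0$ and non-integer $\alpha$, the solution $|x|^\alpha$ shows that the exponent $\alpha-n$ cannot be increased.
\end{remark}

\section{A Mean Value Inequality}

We return to measurable coefficients. Let $C_0=C_0(\lambda,\Lambda,d)$ be the constant in Moser's inequality (B). The point of the next lemma is that this constant does not depend on $p$.

\begin{lemma}\label{mean}
Let $z=(x,t)$ with $x\ne0$ and $Q_r(z)\subset D$. Suppose that $V\ge K>0$ in $B(x,r)$. Then for every integer $p\ge1$,
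\[
|u(z)|^{2p}\le\frac{C_0}{|Q_r(z)|}\int_{Q_r(z)}e^{2pK(s-t)}|u(y,s)|^{2p}\,dy\,ds
\le\frac{C_0}{2pKr^2}\,\sup_{Q_r(z)}|u|^{2p}.
\]
\end{lemma}

\begin{proof}
Let $w(y,s)=e^{K(s-t)}|u(y,s)|$. Kato's inequality \eqref{kato} gives
\[
\pa_sw-Lw\le(K-V)w\le0\quad\text{in }Q_r(z).
\]
Since $w$ is bounded and nonnegative, $w^p$ is also a subsolution by (A). It is continuous at $z$, so (B) applied to $w^p$ yields the first inequality. The second follows from $\int_{-\infty}^te^{2pK(s-t)}ds=1/(2pK)$.
\end{proof}

\section{The Variable Coefficient Case}

In this section $\beta=0$, and constants depend only on $\lambda,\Lambda,d,A$. Fix
\[
p=\lceil4C_0/A\rceil,\qquad\gamma=\frac1{2p}.
\]

\begin{lemma}\label{decay}
For $0<|x|<3/4$ and $3t_0/4\le\tau\le T$ we have $|u(x,\tau)|\le M(|x|/R)^\gamma$.
\end{lemma}

\begin{proof}
For $0<r\le2R$ let $m(r)=\sup_{Q_r(0,\tau)}|u|$. These cylinders lie in $D$, so $m(2R)\le M$. If $r\le R$ and $z\in Q_r(0,\tau)$, then $Q_r(z)\subset Q_{2r}(0,\tau)$, where $V\ge A/(4r^2)$. Lemma \ref{mean} therefore gives
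\[
m(r)^{2p}\le\frac{2C_0}{pA}\,m(2r)^{2p}\le\frac12\,m(2r)^{2p},
\]
that is, $m(r)\le2^{-\gamma}m(2r)$. If $2^{-j}R\le|x|<2^{1-j}R$ for an integer $j\ge0$, we obtain
\[
|u(x,\tau)|\le m(2^{1-j}R)\le2^{-j\gamma}M\le M(|x|/R)^\gamma.
\]
For $|x|\ge2R$ the claim follows from $|u|\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $q=d/(2-\gamma/2)$, so that $q>d/2$ and $(2-\gamma)q<d$. Let $z=(x_0,t)\in B_{1/4}\times[t_0,T]$. Then $Q_{2R}(z)\subset B_{3/4}\times(3t_0/4,T]$. In this cylinder $\pa_tu-Lu=f$ with $f=-Vu$, and Lemma \ref{decay} gives
\[
|f|\le AMR^{-\gamma}|x|^{\gamma-2}.
\]
The integral of $|x|^{(\gamma-2)q}$ over a ball of given radius is largest when the ball is centered at $0$. Hence
\[
R^{2-d/q}\|f(\cdot,s)\|_{L^q(B(x_0,2R))}\le CM\qquad(t-4R^2<s\le t).
\]
By (C) there is $\mu=\mu(\lambda,\Lambda,d,A)\in(0,1)$ such that
\[
|u(z)-u(z')|\le CM\big(\delta(z,z')/R\big)^\mu\qquad\text{for }z'\in Q_R(z).
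\]
This covers all pairs in $B_{1/4}\times[t_0,T]$ at distance less than $R$, if we take $z$ to be the later point. For the remaining pairs the same bound follows from $|u|\le M$. So the H\"older norm is at most $CR^{-\mu}M$, and \eqref{M} gives \eqref{E2}, hence also \eqref{E1}.

For $t_0\le1$, \eqref{E2} implies \eqref{E3}. Let $t_0>1$ and $u\in L^2(0,T;H^1_0(B))$. By Hardy's inequality $\pa_tu\in L^2(0,T;H^{-1}(B))$, so we may test the equation with $u$. Since $V\ge A$ in $B$, we get $\frac d{dt}\|u(t)\|_{L^2(B)}^2\le-2A\|u(t)\|_{L^2(B)}^2$. Consequently
\[
\|u\|_{L^2(B\times(t_0-1,T))}\le e^{-A(t_0-1)}\|u\|_{L^2}\le Ct_0^{-(d/2+1+\mu)}\|u\|_{L^2}.
\]
Now apply \eqref{E2} to $u(x,t+t_0-1)$, with $1$ in place of $t_0$. This proves \eqref{E3}.
\end{proof}

\section{Appendix}

\subsection{Classical Facts}

None of the following statements involves a singular potential. In each of them $w$ and $\nabla w$ belong to $L^2$, and equations and inequalities are understood in the sense of distributions. The references often assume also that $w\in L^\infty_tL^2_x$. In (B)--(D) this holds locally by the usual energy estimate with Steklov averages.

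\medskip\noindent\textbf{(A) Convex functions of solutions.}
Let $f\in L^2_{\rm loc}$. Let $F$ be convex and $C^2$, with $F'$ and $F''$ bounded, on an interval containing the range of $w$. If $\pa_tw-Lw=f$, or if $\pa_tw-Lw\le f$ and $F'\ge0$, then
\[
\pa_tF(w)-LF(w)\le F'(w)f.
\]
To see this, test with $F'(w)\psi$, $\psi\ge0$, using Steklov averages, and discard the nonnegative term $F''(w)\,a\nabla w\cdot\nabla w\,\psi$.

\medskip\noindent\textbf{(B) Moser's mean value inequality} (\cite{Moser}, \cite[Chapter VI]{Lieb}).
There is $C_0=C_0(\lambda,\Lambda,d)>0$ such that, if $w\ge0$ and $\pa_tw-Lw\le0$ in $Q_r(z)$, then
\[
\esssup_{Q_{r/2}(z)}w^2\le\frac{C_0}{|Q_r(z)|}\int_{Q_r(z)}w^2.
\]

\medskip\noindent\textbf{(C) The De Giorgi--Nash--Moser estimate} (\cite[Chapter III, Theorem 10.1]{LSU}, rescaled).
Let $q>d/2$. There are $\mu\in(0,1)$ and $C$, depending only on $\lambda,\Lambda,d,q$, with the following property. If $w$ is bounded and $\pa_tw-Lw=f\in L^\infty_tL^q_x$ in $Q_{2r}(z)$, then $w$ has a continuous representative, and for $z_1,z_2\in Q_r(z)$,
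\[
|w(z_1)-w(z_2)|\le C\Big(\frac{\delta(z_1,z_2)}r\Big)^\mu
\Big(\|w\|_{L^\infty(Q_{2r}(z))}+r^{2-d/q}\|f\|_{L^\infty_tL^q_x(Q_{2r}(z))}\Big).
\]

\medskip\noindent\textbf{(D) Interior derivative estimates} (\cite[Chapter III, \S12 and Chapter IV, \S10]{LSU}, rescaled).
Let $w$ be bounded and satisfy $\pa_tw-\Delta w+c(x)w=0$ in $Q_r(z)$, where $c$ is smooth and $|\nabla^lc|\le b_lr^{-2-l}$ for all $l\ge0$. Then $w$ is smooth in $Q_r(z)$ and
\[
|\pa_t^j\nabla^kw(z)|\le Cr^{-2j-k}\sup_{Q_r(z)}|w|,
\]
where $C$ depends only on $d,j,k$ and finitely many of the $b_l$.

\subsection{Kato's Inequality and Local Boundedness}

\begin{lemma}\label{bdd}
Let $\beta\ge0$. Every weak solution of \eqref{par} satisfies
\begin{equation}\label{kato}
\pa_t|u|-L|u|+V|u|\le0\quad\text{in }B\times(0,T).
\end{equation}
It is locally bounded in $B\times(0,T]$, satisfies \eqref{M}, and has a representative that is continuous in $(B\setminus\{0\})\times(0,T]$.
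\end{lemma}

\begin{proof}
Off the axis $Vu\in L^2_{\rm loc}$. Apply (A) there with $F(s)=\sqrt{s^2+\varepsilon^2}$ and let $\varepsilon\to0$. This gives \eqref{kato} off the axis.

Next take $0\le\psi\in C_0^\infty(B\times(0,T))$ and $\zeta_\varepsilon(x)=\zeta(x/\varepsilon)$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ in $B_1$ and $\zeta=1$ outside $B_2$. Test with $\psi\zeta_\varepsilon$. The term containing $\nabla\zeta_\varepsilon$ tends to zero, because $\nabla|u|\in L^2$ and $\|\nabla\zeta_\varepsilon\|_{L^2(\mathbb R^d)}=C\varepsilon^{(d-2)/2}$. The other terms converge by dominated convergence. This proves \eqref{kato}.

Since $V\ge0$, we can apply (B) to $|u|$. This gives local boundedness. Applied on the cylinders $Q_R(z)\subset B\times(0,T]$ with $z\in D$, it gives \eqref{M}. Finally, $Vu$ is locally bounded off the axis, so (C) gives continuity there.
\end{proof}

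\end{document}
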